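\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Upper bounds and sparse averages for the summatory function of the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(x)=\sum_{n\le x}\mu(n)$. The Riemann hypothesis and the Gonek--Hejhal bound for the second moment of $1/\zeta'(\rho)$ are known to imply $M(x)\ll\sqrt x(\log x)^{3/2}$, the weak Mertens conjecture, and the existence of a limiting distribution for $e^{-y/2}M(e^y)$. We strengthen all three conclusions under the same hypotheses. We prove that
\[
M(x)\ll \sqrt x\,(\log x)^{3/2}\exp\bigl(-c\sqrt{\log\log x\,\log\log\log x}\,\bigr)
\]
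for every $c<\sqrt3/2$. We establish a large sieve form of the weak Mertens conjecture, which gives $\max_{x\le X}|M(x)|=o(\sqrt X\log X)$ on a set of $X$ of logarithmic density one. We also show that the limiting distribution and all its moments are attained along the progression $x=q^n$, for every $q>1$ outside a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

The M\"obius function $\mu(n)$ equals $(-1)^k$ when $n$ is a product of $k\ge0$ distinct primes, and vanishes otherwise. Its Dirichlet series is $1/\zeta(s)$. The behaviour of
\[
M(x)=\sum_{n\le x}\mu(n)
\]
is therefore governed by the non-trivial zeros $\rho$ of $\zeta(s)$ and by the residues $1/\zeta'(\rho)$. We assume the Riemann hypothesis (RH) and write $\rho=\frac12+i\gamma$. The residues are measured by
\[
J_{-k}(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2k}.
\]
Gonek \cite{G} and Hejhal \cite{Hej} predicted the order $T(\log T)^{(k-1)^2}$ for these sums, and Hughes, Keating and O'Connell \cite{HKO} proposed an asymptotic formula for $k<\frac32$. The only part of these conjectures that our theorems use is
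\begin{equation}\label{J}
J_{-1}(T)\ll T,
\end{equation}
which is understood to include the simplicity of the zeros.

We first recall what is known. The Mertens conjecture $|M(x)|\le\sqrt x$ is false \cite{OR}. On RH alone, upper bounds for $M(x)$ have been given by Maier and Montgomery \cite{MM}, Soundararajan \cite{S1}, Bui and Florea \cite{BF}, and Bui, Florea and Heycock \cite{BFH}, among others. These exceed $\sqrt x$ by more than any power of $\log x$. Assuming RH and (\ref{J}), Ng \cite{Ng} proved
\begin{equation}\label{old}
M(x)\ll \sqrt x\,(\log x)^{3/2},
\end{equation}
a bound which he credits to Gonek. He showed that $\log x$ may be replaced here by $\log\log x$ outside a set of finite logarithmic measure. He also obtained the weak Mertens conjecture in the asymptotic form
\begin{equation}\label{wm}
\int_1^X\Bigl(\frac{M(x)}x\Bigr)^2dx\sim\beta\log X,\qquad
\beta=\sum_{\gamma>0}\frac2{|\rho\zeta'(\rho)|^2}.
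\end{equation}
Finally, for $\phi(y)=e^{-y/2}M(e^y)$ he constructed a probability measure $\nu$ with
\begin{equation}\label{nu}
\lim_{Y\to\infty}\frac1Y\int_0^Yf(\phi(y))\,dy=\int_{\mathbb R}f\,d\nu
\end{equation}
for all bounded Lipschitz functions $f$.

Later work has relaxed the hypothesis in (\ref{nu}) to $J_{-1}(T)\ll T^\theta$. Akbary, Ng and Shahabi \cite{ANS} allow $\theta<3-\sqrt3$, and Ng \cite{Ng2}, using an idea of Meng \cite{Me}, allows $\theta<2$. Bounds smaller than (\ref{old}) have been deduced from hypotheses on other moments. The exponent becomes $\frac54$ if $J_{-1/2}(T)\ll T(\log T)^{1/4}$ is also assumed \cite{Ng}, and intermediate exponents are treated by Saha and Sankaranarayanan \cite{SS}. We know of no improvement of (\ref{old}) under RH and (\ref{J}) alone.

Throughout, $\epsilon>0$ is small and fixed, and $x$ and $X$ are large. Implied constants may depend on fixed parameters such as $\epsilon$, and on the constant in (\ref{J}). Real numbers are called $\delta$-separated if any two of them differ by at least $\delta$. We put
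\[
\LL(x)=\exp\bigl(\sqrt{\log\log x\,\log\log\log x}\,\bigr),\qquad
M^*(X)=\max_{x\le X}|M(x)|.
\]
Our main result is the following.

\begin{theorem}
Assume RH and $J_{-1}(T)\ll T$.

\noindent $(i)$ We have
\[
M(x)\ll\sqrt x\,(\log x)^{3/2}\,\LL(x)^{-\sqrt3/2+\epsilon}.
\]
$(ii)$ We have $M(x)\ll\sqrt x(\log\log x)^{3/2}$, except when $\log x$ lies in a union of intervals $I$ whose lengths satisfy $\sum|I|^\epsilon<\infty$.

\noindent $(iii)$ If $0<\delta\le1$, $1\le x_1<\dots<x_N\le X$ and $x_{n+1}\ge(1+\delta)x_n$, then
\[
\sum_{n=1}^N\frac{M(x_n)^2}{x_n}\ll\frac{\log X}\delta+(\log X)^3\LL(X)^{-\sqrt2+\epsilon},
\]
uniformly in $\delta$ and the points $x_n$.

\noindent $(iv)$ We have
\[
\int_1^X\Bigl(\frac{M^*(x)}x\Bigr)^2dx\ll(\log X)^3\LL(X)^{-\sqrt2+\epsilon}.
\]
Consequently, for all $X$ outside a set of logarithmic density zero,
\[
M^*(X)\le\sqrt X\,(\log X)\,\LL(X)^{-1/\sqrt2+\epsilon}.
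\]
\end{theorem}

The case $\epsilon=1$ of $(ii)$ is Ng's statement, and our proof, like his, follows Gallagher \cite{Ga}. Letting $\delta\to0$ in $(iii)$ recovers the weak Mertens conjecture, and (\ref{wm}) shows that the term $\delta^{-1}\log X$ cannot be reduced. At the other extreme, $(iii)$ bounds a sum over about $\log X$ points by less than (\ref{old}) allows for a single term. This is how $(iv)$ lowers the exponent $\frac32$ to $1$ for almost all $X$. For every $x$, the saving in $(i)$ exceeds any power of $\log\log x$, but it is not a power of $\log x$. We have not been able to lower the exponent for every $x$, and we describe the obstacle in Section 4.

The bound (\ref{old}) comes from applying Cauchy's inequality to a sum over the zeros. We work instead on the line $\re s=\frac12+1/\log x$. We show that (\ref{J}) controls the mean square of $1/\zeta(s)$ on this line, and that RH confines its large values to the neighbourhood of a small proportion of the zeros. Cauchy's inequality is then needed only on that small set. Our treatment of large values uses the method of Soundararajan \cite{S1,S2}, which was developed for negative moments in \cite{BF,BFH}.

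The limit (\ref{nu}) says nothing about $M(x)$ along a sparse sequence. Our second result shows that the $O(\log X)$ terms of a geometric progression up to $X$ nearly always suffice to determine $\nu$.

\begin{theorem}
Assume RH and $J_{-1}(T)\ll T$. For every real $q>1$ outside a set of Hausdorff dimension zero, we have
\[
M(q^n)\ll_q q^{n/2}(\log n)^{3/2}\qquad(n\ge2),
\]
and, for all continuous functions $f$ of polynomial growth,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}f\Bigl(\frac{M(q^n)}{q^{n/2}}\Bigr)=\int_{\mathbb R}f\,d\nu .
\]
In particular, all moments of $\nu$ are finite.
\end{theorem}

The proof does not identify any particular admissible $q$. With $(\log X)^3$ points up to $X$, we can treat an explicit sequence.

\begin{theorem}
Assume RH and $J_{-1}(T)\ll T$. Let $0<\kappa\le\frac13$ and $x_n=\exp(n^\kappa)$. For every continuous $f$ with $f(w)\ll1+w^2$,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}f\Bigl(\frac{M(x_n)}{\sqrt{x_n}}\Bigr)=\int_{\mathbb R}f\,d\nu .
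\]
Moreover, $\sum_{n\le N}M(x_n)^2/x_n\sim\beta N$.
\end{theorem}

The endpoint $\kappa=\frac13$ depends on the saving in Theorem 1$(iii)$. None of our results assumes linear independence of the ordinates.

\section{Proof of Theorem 1}

RH and (\ref{J}) are assumed from now on. The parameter $Y$ is large, and
\[
\ell=\log Y,\qquad W=\sqrt{\ell\log\ell},\qquad a=\frac1Y,\qquad
F(t)=\frac1{\zeta(\frac12+a+it)}.
\]
Thus $\LL(e^Y)=e^W$.

We quote two facts from \cite[Lemmas 3 and 4]{Ng}; see also \cite[Theorems 14.16 and 14.27]{T}. For each $j\ge4$ there is $T_j\in[2^j,2^j+1]$ such that
\begin{equation}\label{good}
1/\zeta(\sigma+iT_j)\ll T_j^{\epsilon}\qquad(-1\le\sigma\le2).
\end{equation}
For these heights and for $x\ge2$,
\begin{equation}\label{expl}
M(x)=\sum_{|\gamma|<T_j}\frac{x^\rho}{\rho\zeta'(\rho)}
+O\Bigl(\frac{x\log x}{T_j^{1-\epsilon}}+1\Bigr).
\end{equation}
Define
\[
\Phi_j(y)=\sum_{|\gamma|<T_j}\frac{e^{i\gamma y}}{\rho\zeta'(\rho)},\qquad
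\phi_j=\Phi_{j+1}-\Phi_j,\qquad I_j=[T_j,T_{j+1}].
\]
When $j$ is given we write $T=2^j$ and $L=\log T$, so that $I_j\subset[T,3T]$. The first lemma breaks $\phi$ into these blocks and writes each block as an integral.

\begin{lemma}
For $1\le y\le Y$ and $4\le m\le3Y$,
\begin{equation}\label{dec}
\phi(y)=\Phi_m(y)+\sum_{m\le j<3Y}\phi_j(y)+O(e^{-y/2}).
\end{equation}
For $j\ge4$ and $0\le y\le Y$,
\begin{equation}\label{triv}
\phi_j(y)\ll\sqrt j
\end{equation}
and
\begin{equation}\label{int}
\phi_j(y)=\frac{e^{ay}}\pi\re\int_{I_j}\frac{F(t)e^{ity}}{\frac12+a+it}\,dt+O(T^{-1/2}).
\end{equation}
\end{lemma}

\pr Formula (\ref{dec}) is (\ref{expl}) at the height $T_{\lceil3Y\rceil}\ge e^{2Y}$. There are $O(TL)$ ordinates in $I_j$, so (\ref{triv}) follows from (\ref{J}) and Cauchy's inequality. For (\ref{int}), integrate $e^{(s-1/2)y}/(s\zeta(s))$ around the rectangle $-1\le\sigma\le\frac12+a$, $t\in I_j$. The numerator has modulus at most $e$. The horizontal sides contribute $O(T^{\epsilon-1})$ by (\ref{good}). The left side contributes $O(T^{-3/2})$, because $|\zeta(-1+it)|\asymp t^{3/2}$. Adding the complex conjugate gives the result. \eop

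We next transfer (\ref{J}) from the zeros to the function $F$. A {\it gap} is an interval $[\gamma,\gamma^+]$ between consecutive positive ordinates. We attach to it the weight $R_\gamma=|\zeta'(\rho)|^{-1}+|\zeta'(\rho^+)|^{-1}$. Gaps have bounded length, so (\ref{J}) gives
\begin{equation}\label{R}
\sum_{[\gamma,\gamma^+]\cap I_j\ne\emptyset}R_\gamma^2\ll T.
\end{equation}

\begin{lemma}
Let $4\le j<3Y$. For each gap,
\[
\int_{[\gamma,\gamma^+]\cap I_j}|F(t)|\,dt\ll\ell R_\gamma .
\]
Moreover,
\[
\int_{I_j}|F(t)|^2\,dt\ll YT.
\]
\end{lemma}

\pr We use the classical concavity property of functions with real zeros, which goes back to Laguerre. Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
\[
\Xi(w)=\xi(\tfrac12+iw)=\Xi(0)\prod_{\gamma'>0}\Bigl(1-\frac{w^2}{\gamma'^2}\Bigr),\qquad
H(w)=\frac{\Xi(w)}{(w-\gamma)(w-\gamma^+)}.
\]
The function $H$ is a limit of polynomials whose zeros are real and lie outside $[\gamma,\gamma^+]$. Hence $\log|H|$ is concave on this gap, and $|H(t-ia)|\ge|H(t)|$. For $t$ in the gap and $w=t-ia$, it follows that
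\[
|H(w)|\ge\frac{\min(|\Xi'(\gamma)|,|\Xi'(\gamma^+)|)}{\gamma^+-\gamma}.
\]
Since $\gamma^+-\gamma\le|w-\gamma|+|w-\gamma^+|$, we obtain
\[
\frac1{|\Xi(w)|}\le\Bigl(\frac1{|\Xi'(\gamma)|}+\frac1{|\Xi'(\gamma^+)|}\Bigr)
\Bigl(\frac1{|w-\gamma|}+\frac1{|w-\gamma^+|}\Bigr).
\]
By Stirling's formula, $|\xi(s)/\zeta(s)|\asymp t^{(\sigma+3)/2}e^{-\pi t/4}$. The gap has bounded length, and $t^a\ll1$ on $I_j$ because $j<3Y$. Therefore
\[
|F(t)|\ll R_\gamma\Bigl(\frac1{a+t-\gamma}+\frac1{a+\gamma^+-t}\Bigr)
\qquad(t\in[\gamma,\gamma^+]\cap I_j).
\]
Integration gives the first claim. Squaring, integrating and applying (\ref{R}) gives the second. \eop

To locate the large values of $F$, we bound $\log|F|$ by a sum over primes. Inequalities of this kind were obtained from extremal functions by Carneiro and Chandee \cite{CC} and by Bui and Florea \cite{BF}. We derive the form we need along the lines of \cite{S2}, counting zeros by the explicit formula as in \cite{GG}. Let $K(w)=2(1-\cos w)/w^2$ be the Fej\'er kernel.

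\begin{lemma}
Fix $0<\eta<1$. Let $T$ be large, $k\ge1$, $z=T^{1/k}\ge3$ and $b=1/\log z$.

\noindent $(i)$ For $T\le t\le4T$,
\[
\sum_\gamma K\Bigl(\frac{t-\gamma}b\Bigr)=k-\re Q(t)+O(1),\qquad
Q(t)=2b\sum_{p\le z}\frac{(1-b\log p)\log p}{p^{1/2+it}}.
\]
$(ii)$ Suppose that $U=\log(b/a)\ge0$. There are coefficients $c(p)\ll1+Ub\log p$, independent of $t$, such that for $T\le t\le3T$,
\[
\log|F(t)|\le(1+\eta)kU+\Bigl|\sum_{p\le z}\frac{c(p)}{p^{1/2+it}}\Bigr|+O(k+U+\log\log\log T).
\]
\end{lemma}

\pr Lemma 1 of \cite{S2} is the identity
\begin{equation}\label{sel}
\begin{split}
-\frac{\zeta'}\zeta(s)={}&\sum_{n\le z}\frac{\Lambda(n)}{n^s}(1-b\log n)
+b\Bigl(\frac{\zeta'}\zeta\Bigr)'(s)+b\sum_\rho\frac{z^{\rho-s}}{(\rho-s)^2}\\
&-\frac{bz^{1-s}}{(1-s)^2}+b\sum_{n\ge1}\frac{z^{-2n-s}}{(2n+s)^2}.
\end{split}
\end{equation}
For $\frac12\le\sigma\le2$ and $T\le t\le4T$, the Hadamard product gives
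\begin{equation}\label{had}
\re\frac{\zeta'}\zeta(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}-\frac12\log T+O(1)
\end{equation}
and $(\zeta'/\zeta)'(s)=-\sum_\rho(s-\rho)^{-2}+O(1)$. By continuity we may assume that $t$ is not an ordinate. Take real parts in (\ref{sel}) at $s=\frac12+it$ and multiply by $2b$. The two sums over zeros combine to give $\sum_\gamma K((t-\gamma)/b)$. The proper prime powers contribute $O(1)$. This proves $(i)$.

For $(ii)$, put $w_\gamma=(t-\gamma)/b$ and
\[
h(w)=(1+\tfrac\eta2)K(w)+\tfrac\eta2K(w+1),\qquad Z(t)=\sum_\gamma h(w_\gamma).
\]
Then $h\ge1$ in a neighbourhood of $0$. Also $h(w)\gg(1+w^2)^{-1}$ on $\mathbb R$, because $1-\cos w$ and $1-\cos(w+1)$ have no common zero. By $(i)$,
\begin{equation}\label{Z}
Z(t)=(1+\eta)k-\re\bigl((1+\tfrac\eta2)Q(t)+\tfrac\eta2Q(t+b)\bigr)+O(1).
\end{equation}
Let $s_1=\frac12+b+it$. Integrating (\ref{had}) over $\frac12+a\le\sigma\le\frac12+b$ yields
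\[
\begin{split}
\log|F(t)|+\log|\zeta(s_1)|&\le\frac12\sum_\gamma\log\frac{1+w_\gamma^2}{(a/b)^2+w_\gamma^2}\\
&\le\sum_\gamma\min\Bigl(U,\frac1{2w_\gamma^2}\Bigr)\le(U+C)Z(t),
\end{split}
\]
where $C$ depends only on $\eta$. Integrating (\ref{sel}) horizontally from $s_1$ to $+\infty$ yields
\[
\log|\zeta(s_1)|=\re\sum_{2\le n\le z}\frac{\Lambda(n)(1-b\log n)}{n^{s_1}\log n}
-b\re\frac{\zeta'}\zeta(s_1)+O\Bigl(1+\sum_\gamma\frac1{1+w_\gamma^2}\Bigr).
\]
By (\ref{had}), the last two terms are $O(k+Z(t))$. On RH, the proper prime powers contribute $O(\log\log\log T)$ to the first sum \cite[Lemma 2]{S2}. Hence, for some $C'$ depending only on $\eta$,
\[
\log|F(t)|\le(U+C')Z(t)-\re\sum_{p\le z}\frac{1-b\log p}{p^{s_1}}+O(k+\log\log\log T).
\]
Substituting (\ref{Z}) proves $(ii)$. \eop

We also need some standard mean value estimates.

\begin{lemma}
$(i)$ If the $y_n$ are $\delta$-separated and $I$ is an interval, then
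\[
\int_I\Bigl|\sum_n\alpha_ne^{iy_nt}\Bigr|^2dt\ll(|I|+\delta^{-1})\sum_n|\alpha_n|^2.
\]
$(ii)$ Let $D(t)=\sum_{p\le z}c(p)p^{-1/2-it}$, and let $r$ be a positive integer with $z^r\le T$. If the points $t_i\in[T,3T]$ are $L^{-1}$-separated, then
\[
\int_T^{3T}|D(t)|^{2r}dt+\frac1L\sum_i|D(t_i)|^{2r}\ll T\,r!\Bigl(\sum_{p\le z}\frac{|c(p)|^2}p\Bigr)^r.
\]
The implied constants are absolute.
\end{lemma}

\pr Part $(i)$ is in \cite{MV}. For $(ii)$, write $g(t)=D(t)^r=\sum_{m\le z^r}c_r(m)m^{-1/2-it}$. An integer is an ordered product of $r$ primes in at most $r!$ ways. Hence
\begin{equation}\label{coef}
|c_r(m)|\le r!\max_p|c(p)|^r,\qquad
\sum_m\frac{|c_r(m)|^2}m\le r!\Bigl(\sum_{p\le z}\frac{|c(p)|^2}p\Bigr)^r.
\end{equation}
Now apply $(i)$ to $g$ and $g'$ with $\delta=1/T$, and use Gallagher's inequality $|g(t_i)|^2\le\int_{t_i}^{t_i+1/L}(L|g|^2+2|gg'|)\,dt$. \eop

The saving in Theorem 1 comes from the next lemma. Fix $0<\eta<\frac1{10}$, to be chosen small in terms of $\epsilon$. For $4\le j<3Y$, define $u$ and $v$ by
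\[
L=Ye^{-u},\qquad v=u+\eta W.
\]
Note that $u>-1$. We call $j$ {\it high} if $u\le W$, and {\it low} otherwise. For high $j$ put
\[
S_j=\{t\in I_j:\ |F(t)|>Y^{1/2-\eta}\},\qquad
P_j=\exp\Bigl(-(1-7\eta)\frac{W^2}{4v}\Bigr).
\]
In this range $v\asymp W$, and so $P_j=Y^{-o(1)}$.

\begin{lemma}
Let $j$ be high.

\noindent $(i)$ The number of gaps that meet $S_j$ is $O(TLP_j)$.

\noindent $(ii)$ Let $A(t)=\sum_n\alpha_ne^{iy_nt}$, where the $y_n\in[0,Y]$ are $Y^{-3}$-separated and $\sum|\alpha_n|^2=1$. Then
\[
\int_{S_j}|A(t)|^2dt\ll TP_j.
\]
\end{lemma}

\pr Choose
\[
k=\Bigl\lfloor\frac{(1-6\eta)\ell}{2v}\Bigr\rfloor,\qquad r=k-1,\qquad z=T^{1/k},\qquad V=\eta\ell.
\]
Then $k\asymp\sqrt{\ell/\log\ell}$ and $\log z\ge\sqrt Y$. In Lemma 3 we have $U=u+\log k$, so $0\le U\le v$. Thus $(1+\eta)kU\le(\frac12-\frac52\eta)\ell$, and the error term in Lemma 3$(ii)$ is $o(\ell)$. Writing $D(t)$ for the sum over primes in that bound, we conclude that
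\begin{equation}\label{DV}
|D(t)|>V\qquad(t\in S_j).
\end{equation}
The coefficients of $D$ satisfy $\sum|c(p)|^2/p\ll\ell+U^2\ll W^2$, and the corresponding sum for $Q$ is $O(1)$. For any fixed $C>0$ we have $CrW^2/V^2=\ell^{-1/2+o(1)}$. Consequently
\begin{equation}\label{mom}
r!\Bigl(\frac{CW^2}{V^2}\Bigr)^r\le\exp\Bigl(-(1-6\eta+o(1))\frac{W^2}{4v}\Bigr)\ll\frac{P_j}\ell .
\end{equation}

$(i)$ Let $\{t_i\}$ be a maximal $L^{-1}$-separated subset of $S_j$. A gap that meets $S_j$ also meets some interval $[t_i-L^{-1},t_i+L^{-1}]$. Since $L^{-1}\le b$, Lemma 3$(i)$ shows that this interval meets $O(k+|Q(t_i)|)$ gaps. We have $k\le V$. Treating the cases $|Q(t_i)|\le V$ and $|Q(t_i)|>V$ separately, and using (\ref{DV}), we find
\[
k+|Q(t_i)|\le2V\bigl(|D(t_i)/V|^{2r}+|Q(t_i)/V|^{2r}\bigr).
\]
By Lemma 4$(ii)$ and (\ref{mom}), the sum of this over $i$ is $O(TLP_j)$.

$(ii)$ There are at most $2Y^4$ points $y_n$, so $(\sum|\alpha_n|)^2\le2Y^4$. Write $D=D_0+D_1$, where $D_0$ contains the primes $p\le Y^{20}$. At each point of $S_j$, one of $|D_0|$ and $|D_1|$ exceeds $V/2$.

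The coefficients of $D_0$ are bounded. By Lemma 4$(ii)$, with $\lfloor\ell\rfloor$ in place of $r$, the set of $t\in[T,3T]$ with $|D_0(t)|>V/2$ has measure
\[
\ll T\Bigl(\frac{O(\log\ell)}\ell\Bigr)^{\lfloor\ell\rfloor}\ll TY^{-6}.
\]
It therefore contributes $O(TY^{-2})=O(TP_j)$ to the integral.

The remaining contribution is at most $(2/V)^{2r}\int_T^{3T}|AD_1^r|^2dt$. Write $D_1^r=\sum c_r(m)m^{-1/2-it}$. Here $m\le T/z$, all prime factors of $m$ exceed $Y^{20}$, and $|c_r(m)|^2\le Y$ by (\ref{coef}). We have $K(t/T)\gg1$ on $[T,3T]$, and
\[
\int_{\mathbb R}K(t/T)e^{i\omega t}dt=2\pi T\max(0,1-T|\omega|).
\]
It follows that
\begin{equation}\label{four}
\frac1T\int_T^{3T}|AD_1^r|^2dt\ll\sum_{n,n'}|\alpha_n\alpha_{n'}|
\sum_{\substack{m,m'\\|\log(m/m')-y_n+y_{n'}|\le1/T}}\frac{|c_r(m)c_r(m')|}{\sqrt{mm'}}.
\end{equation}
If $m=m'$ then $n=n'$. By (\ref{coef}), these terms contribute at most $r!(CW^2)^r$ for some constant $C$.

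Now fix $n,n'$ and suppose that $m\ne m'$. Write $m=dm_1$ and $m'=dm_2$ with $(m_1,m_2)=1$, so that $m_1m_2>Y^{20}$. Restrict $m_1$ to $[B_1,2B_1)$ and $m_2$ to $[B_2,2B_2)$, where $B_1,B_2\le T/z$ are powers of two. The numbers $\log(m_1/m_2)$ are then $(4B_1B_2)^{-1}$-separated. Hence at most $1+8B_1B_2/T$ pairs $(m_1,m_2)$ satisfy the condition in (\ref{four}). The sum of $(m_1m_2)^{-1/2}$ over these pairs is at most
\[
Y^{-10}+8\sqrt{B_1B_2}/T\le Y^{-10}+8/z\ll Y^{-10}.
\]
There are $O(Y^2)$ choices of $(B_1,B_2)$, and $\sum_{d\le T}1/d\ll Y$. The terms with $m\ne m'$ therefore contribute
\[
\ll Y^4\cdot Y\cdot Y^2\cdot Y\cdot Y^{-10}=Y^{-2}
\]
to (\ref{four}). An application of (\ref{mom}) completes the proof. \eop

We shall have to sum these bounds over $j$. Let $\sigma=1$ or $\frac32$. The arithmetic-geometric mean inequality gives
\[
\sigma u+(1-7\eta)\frac{W^2}{8v}\ge\Bigl(\sqrt{\sigma(1-7\eta)/2}-\sigma\eta\Bigr)W.
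\]
Since $\sum_{j<3Y}1/L\ll\ell$, a sufficiently small choice of $\eta$ ensures that
\begin{equation}\label{sum}
\sum_{j\ \mathrm{high}}L^{\sigma-1}P_j^{1/2}\ll\ell\max_{j\ \mathrm{high}}L^\sigma P_j^{1/2}
\ll Y^\sigma\exp\bigl(-(\sqrt{\sigma/2}-\tfrac\epsilon2)W\bigr).
\end{equation}

\begin{lemma}
Let $0<\delta\le1$, and let the points $y_n\in[0,Y]$ be $\delta$-separated. Write $\|g\|^2=\sum_n|g(y_n)|^2$.

\noindent $(i)$ For $4\le j<3Y$, we have $\|\phi_j\|^2\ll Y(1+2^{-j}/\delta)$.

\noindent $(ii)$ For $4\le m\le3Y$,
\[
\Bigl\|\sum_{m\le j<3Y}\phi_j\Bigr\|^2\ll\frac{2^{-m}Y+1}\delta+Y^3e^{-(\sqrt2-\epsilon)W}.
\]
\end{lemma}

\pr There are $O(Y/\delta)$ points. By (\ref{int}) and duality,
\begin{equation}\label{dual}
\|\phi_j\|\ll\frac1T\int_{I_j}|F(t)A(t)|\,dt+\Bigl(\frac Y{\delta T}\Bigr)^{1/2}
\end{equation}
for some $A(t)=\sum\alpha_ne^{iy_nt}$ with $\sum|\alpha_n|^2=1$. Part $(i)$ follows from Cauchy's inequality and Lemmas 2 and 4$(i)$.

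By $(i)$ and the triangle inequality, the left side of $(ii)$ is $O(2^{-m}Y/\delta+Y^3)$. This suffices when $\delta<Y^{-3}$. Suppose that $\delta\ge Y^{-3}$. For high $j$, split the integral in (\ref{dual}) into $S_j$ and its complement. Lemmas 2, 4$(i)$ and 5$(ii)$ give
\[
\|\phi_j\|\ll Y^{1/2-\eta}+(YP_j)^{1/2}.
\]
Apply (\ref{sum}) with $\sigma=1$, and use $(i)$ for the $O(Ye^{-W})$ low values of $j$. We obtain
\[
\sum_{m\le j<3Y}\|\phi_j\|\ll(2^{-m}Y/\delta)^{1/2}+Y^{3/2}e^{-(1/\sqrt2-\epsilon/2)W},
\]
which proves $(ii)$. \eop

Call the intervals $[n2^{-j},(n+1)2^{-j})$, $n\in\mathbb Z$, {\it cells}. For $\theta>0$, let $\mathcal C(j,Y,\theta)$ be the set of cells containing a point $y\in[0,Y]$ with $|\phi_j(y)|>\theta$. Choose one such point in each cell, and apply Lemma 6$(i)$ separately to even and odd $n$. This gives
\begin{equation}\label{cells}
\#\,\mathcal C(j,Y,\theta)\ll Y\theta^{-2}\qquad(4\le j<3Y).
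\end{equation}

\medskip
\noindent{\it Proof of Theorem 1.} $(i)$ Take $Y=\log x$. By (\ref{triv}), the low values of $j$ contribute $O(Y^{3/2}e^{-3W/2})$ to (\ref{dec}). Let $j$ be high. By Lemma 2, Cauchy's inequality, (\ref{R}) and Lemma 5$(i)$,
\[
\int_{S_j}|F(t)|\,dt\ll\ell\sum_{[\gamma,\gamma^+]\cap S_j\ne\emptyset}R_\gamma
\ll\ell\,T(LP_j)^{1/2}.
\]
Hence (\ref{int}) gives $\phi_j(Y)\ll Y^{1/2-\eta}+\ell(LP_j)^{1/2}$. Using (\ref{dec}) with $m=4$ and (\ref{sum}) with $\sigma=\frac32$, we arrive at
\[
\phi(Y)\ll Y^{3/2}e^{-(\sqrt3/2-\epsilon)W}.
\]

$(ii)$ Let $Y$ run over large powers of two. Discard the cells in $\mathcal C(j,Y,j^{-2})$ for $3\epsilon^{-1}\log Y\le j<3Y$. By (\ref{cells}), the $\epsilon$-th powers of their lengths have sum
\[
\ll\sum_YY\sum_{j\ge3\epsilon^{-1}\log Y}j^42^{-\epsilon j}\ll\sum_YY^{-1}<\infty.
\]
If $y\in[Y/2,Y]$ lies in no discarded cell, then (\ref{dec}) and (\ref{triv}) give
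\[
\phi(y)\ll1+\sum_{j<3\epsilon^{-1}\log Y}\sqrt j\ll(\log y)^{3/2}.
\]

$(iii)$ Take $Y=\log X$. The points $y_n=\log x_n$ are $\delta/2$-separated. Those with $y_n<1$ contribute $O(1/\delta)$. For the others, use (\ref{dec}) and Lemma 6$(ii)$ with $m=4$, noting that $\Phi_4$ is bounded.

$(iv)$ Put $b_n=\sup_{n-1\le y\le n}|\phi(y)|$. In each of these intervals choose a point at which $|\phi|\ge b_n/2$. Applying $(iii)$ separately to even and odd $n$ gives
\[
\sum_{n\le Y+1}b_n^2\ll Y^3e^{-(\sqrt2-\epsilon)W}.
\]
If $n-1\le\log x\le n$, then $M^*(x)^2/x\le\sum_{m\le n}e^{m-n+1}b_m^2$. Integration against $dx/x$ proves the first assertion. By Chebyshev's inequality, the second assertion fails for a set of values of $\log X\in[Y/2,Y]$ of measure $O(Ye^{-\epsilon W})=o(Y)$. \eop

\section{Proofs of Theorems 2 and 3}

The trigonometric polynomial $\Phi_m$ has a compactly supported limiting distribution $\nu_m$, and $\int f\,d\nu_m\to\int f\,d\nu$ for every bounded Lipschitz $f$ \cite[Lemma 8 and the proof of Theorem 2]{Ng}. The following lemma is a discrete version of the approximation argument used there.

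\begin{lemma}
Let $(y_n)$ be a sequence of positive numbers and let $p\ge2$. Suppose that
\begin{equation}\label{weyl}
\lim_{N\to\infty}\frac1N\sum_{n\le N}e^{i\omega y_n}=0
\end{equation}
whenever $\omega\ne0$ is an integer combination of ordinates, and that
\begin{equation}\label{tail}
\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}|\phi(y_n)-\Phi_m(y_n)|^p=0.
\end{equation}
Then $\nu$ has a finite $p$-th moment, and $N^{-1}\sum_{n\le N}f(\phi(y_n))\to\int f\,d\nu$ for every continuous $f$ with $f(w)\ll1+|w|^p$. For $f(w)=w^2$ the limit is $\beta$.
\end{lemma}

\pr By (\ref{weyl}), each power of $\Phi_m$ has the same mean value along $(y_n)$ as on $[0,\infty)$. By the Weierstrass approximation theorem, the sequence $\Phi_m(y_n)$ has distribution $\nu_m$. Together with (\ref{tail}), this proves the claim for bounded Lipschitz $f$, and hence for all bounded continuous $f$.

If $|\phi(y_n)|>2\sup|\Phi_m|$, then $|\phi(y_n)|\le2|\phi(y_n)-\Phi_m(y_n)|$. So (\ref{tail}) also shows that
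\[
\lim_{B\to\infty}\limsup_{N\to\infty}\frac1N\sum_{\substack{n\le N\\|\phi(y_n)|>B}}|\phi(y_n)|^p=0.
\]
The finiteness of the moment and the general case follow by truncation. Finally, $\Phi_m$ has mean square $\sum_{|\gamma|<T_m}|\rho\zeta'(\rho)|^{-2}$, which tends to $\beta$. The last claim now follows from (\ref{tail}). \eop

For Theorem 2 we must show that few progressions $n\lambda$ can often visit the cells on which $\phi_j$ is large. Two such progressions tend to share many cells, which forces the ratio of their differences to be close to a rational number of small height. The last step below is the usual proof of Vinogradov's lemma on multiples of a real number that lie near integers.

\begin{lemma}
Fix $\lambda_0>0$ and $0<\epsilon<\frac1{20}$. Let $N$ and $j$ be sufficiently large in terms of these, with $j<6\lambda_0N$, and put $\theta=2^{-\epsilon j}$. Let $\mathcal B(j,N)$ be the set of $\lambda\in[\lambda_0,2\lambda_0]$ such that $|\phi_j(n\lambda)|>\theta$ for at least $\theta N$ of the integers $1\le n\le N$. Then $\mathcal B(j,N)$ is covered by $O(\theta^{-13})$ intervals of length $O(\theta^{-5}2^{-j}/N)$.
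\end{lemma}

\pr Let $\mathcal C=\mathcal C(j,2\lambda_0N,\theta)$. By (\ref{cells}), $\#\mathcal C\le CN\theta^{-2}$ for some constant $C\ge1$.

Suppose first that $N\le2\theta^{-5}$. For every $\lambda\in\mathcal B(j,N)$, some $n\lambda$ with $n\le N$ lies in a cell of $\mathcal C$. This gives a cover by $O(N^2\theta^{-2})=O(\theta^{-12})$ intervals of length at most $2^{-j}\le2\theta^{-5}2^{-j}/N$.

Now let $N>2\theta^{-5}$. For $\lambda\in\mathcal B(j,N)$, let $E_\lambda$ be the set of cells of $\mathcal C$ that contain one of $\lambda,2\lambda,\dots,N\lambda$. Cells are shorter than $\lambda_0$, so $\#E_\lambda\ge\theta N$. If $R$ of these sets have pairwise intersections of size at most $\theta^5N$, then
\[
R\theta N-R^2\theta^5N\le CN\theta^{-2}.
\]
This fails for $R=\lceil2C\theta^{-3}\rceil$ when $j$ is large. Hence a maximal family $\mathcal F\subset\mathcal B(j,N)$ with this intersection property has $O(\theta^{-3})$ members.

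Let $\lambda\in\mathcal B(j,N)$. By maximality, $\#(E_\lambda\cap E_{\lambda'})>\theta^5N$ for some $\lambda'\in\mathcal F$. Thus, for more than $\theta^5N$ values of $n\le N$, there is an integer $n'$ with
\begin{equation}\label{near}
|n\lambda-n'\lambda'|\le2^{-j}.
\end{equation}
Two of these values of $n$ differ by an integer $d$ with $1\le d\le2\theta^{-5}$. Subtracting, we find an integer $d'$ with $|d\lambda-d'\lambda'|\le2^{1-j}$; in particular $d'\ll\theta^{-5}$. Put
\[
\alpha=|d\lambda/\lambda'-d'|,\qquad\tau=d\,2^{-j}/\lambda'.
\]
Then $\alpha\le2\tau$, and $\tau\le\theta^5/8$ because $j$ is large. Whenever (\ref{near}) holds, $n\alpha$ lies within $\tau$ of an integer. If $\alpha>0$, counting such $n$ gives
\[
\theta^5N<(N\alpha+2)\Bigl(\frac{2\tau}\alpha+1\Bigr)\le4\tau N+\frac{8\tau}\alpha .
\]
So $\alpha\le16\tau\theta^{-5}/N$, and this also holds if $\alpha=0$. In other words,
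\[
\Bigl|\lambda-\frac{d'}d\lambda'\Bigr|\le\frac{16\,\theta^{-5}2^{-j}}N.
\]
There are $O(\theta^{-13})$ triples $(\lambda',d,d')$, and the lemma follows. \eop

\noindent{\it Proof of Theorem 2.} Put $\lambda=\log q$, and fix $\lambda_0$ and $\epsilon$ as in Lemma 8. It is enough to show that the set of $\lambda\in[\lambda_0,2\lambda_0]$ for which the theorem fails has dimension at most $20\epsilon$.

Let $N$ run over large powers of two. For $s=20\epsilon$ we have $s(1-5\epsilon)>13\epsilon$, so
\[
\sum_N\sum_j2^{13\epsilon j}\bigl(2^{-(1-5\epsilon)j}/N\bigr)^s<\infty.
\]
By Lemma 8, the set of $\lambda$ lying in infinitely many $\mathcal B(j,N)$ has $s$-dimensional Hausdorff measure zero. Discard it. Discard also the countably many $\lambda$ for which $\omega\lambda\in2\pi\mathbb Z$ for some non-zero integer combination $\omega$ of ordinates.

For each remaining $\lambda$, the sequence $y_n=n\lambda$ satisfies (\ref{weyl}). Moreover, there is a fixed $j_0$ such that $\lambda\notin\mathcal B(j,N)$ whenever $N$ is large and $j_0\le j<3Y$, where $Y=2\lambda_0N$. For these $j$ and $N$, and for any $p\ge2$, (\ref{triv}) gives
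\[
\Bigl(\frac1N\sum_{n\le N}|\phi_j(n\lambda)|^p\Bigr)^{1/p}\ll2^{-\epsilon j}+\sqrt j\,2^{-\epsilon j/p}.
\]
The right side is summable in $j$. By (\ref{dec}) and Minkowski's inequality, (\ref{tail}) holds as $N$ runs over powers of two. It then holds for all $N$, on passing to the next power of two. Lemma 7 gives the assertion about the distribution.

For the pointwise bound, let $n$ be large and let $N$ be the least power of two with $N\ge n$. If $j<3Y$ and $2^{\epsilon j}\ge N$, then $\lambda\notin\mathcal B(j,N)$ forces $|\phi_j(n\lambda)|\le2^{-\epsilon j}$. Using (\ref{triv}) for the smaller $j$, we get from (\ref{dec})
\[
\phi(n\lambda)\ll1+\sum_{2^{\epsilon j}<N}\sqrt j\ll(\log n)^{3/2}.
\]
This completes the proof. \eop

\noindent{\it Proof of Theorem 3.} Let $y_n=n^\kappa$. For fixed $\omega\ne0$, comparison with an integral gives $\sum_{n\le N}e^{i\omega y_n}\ll N^{1-\kappa}+N^\kappa$. Thus (\ref{weyl}) holds.

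Take $Y=N^\kappa$. The points $y_n$ with $n\le N$ are $\delta$-separated, where $\delta=\kappa Y/N$. By (\ref{dec}) and Lemma 6$(ii)$, for fixed $m$,
\[
\frac1N\sum_{n\le N}|\phi(y_n)-\Phi_m(y_n)|^2\ll2^{-m}+\frac1Y+\frac{Y^3}Ne^{-W}+\frac1N\sum_{n\le N}e^{-y_n}.
\]
Since $Y^3\le N$, the last three terms tend to zero. Hence (\ref{tail}) holds with $p=2$, and Lemma 7 applies. \eop

\section{Speculations on the exponent $3/2$}

A power saving in Theorem 1$(i)$ would follow from a modest estimate for the small values of $\zeta(s)$ on the critical line. Suppose that, for some $0<\eta\le\frac12$,
\begin{equation}\label{low}
\operatorname{meas}\bigl\{t\in[T,3T]:\ |\zeta(\tfrac12+it)|<(\log T)^{-1/2+\eta}\bigr\}\ll T(\log T)^{-2\eta}.
\end{equation}
As in Lemma 2, the inequality $|\Xi(t-ia)|\ge|\Xi(t)|$ gives $F(t)\ll|\zeta(\frac12+it)|^{-1}$ on $I_j$. Then (\ref{int}), Lemma 2 and Cauchy's inequality give $\phi_j(Y)\ll L^{1/2-\eta}+Y^{1/2}L^{-\eta}$. Summing over $j$, we obtain $M(x)\ll\sqrt x(\log x)^{3/2-\eta}$. We do not know how to deduce (\ref{low}) from RH and (\ref{J}).

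The rest of this section is heuristic. Imagine that a proportion $P$ of the zeros near height $T$ lie in clusters of $m$ zeros, each of diameter about $1/Y$. At such a zero one expects $|\zeta'(\rho)|^{-1}$ to be about $(Y/L)^{m-1}/L$. This is compatible with (\ref{J}) as long as $P(Y/L)^{2m-2}\le L$. At the limit of this range, and in the absence of cancellation, the clusters would contribute $(LP)^{1/2}$ to each block $\phi_j(Y)$. Their total contribution would be about $L^{3/2}P^{1/2}$.

If $m$ and $P$ are fixed, this total is $Y^{3(m-1)/(2m-1)}$. The exponent exceeds $\frac54$ when $m\ge4$ and tends to $\frac32$ as $m$ grows. If instead $P=m^{-m}$, which is roughly what the moment bound (\ref{mom}) permits, the worst choice of $m$ reproduces Theorem 1$(i)$, including the constant $\sqrt3/2$. Further progress therefore seems to require either new information on clusters of zeros or cancellation among the phases $x^{i\gamma}$.

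\begin{thebibliography}{99}

\bibitem{ANS} A. Akbary, N. Ng and M. Shahabi, {\em Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. \textbf{65} (2014), 743--780.

\bibitem{BF} H. M. Bui and A. Florea, {\em Negative moments of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{806} (2024), 247--288.

\bibitem{BFH} H. M. Bui, A. Florea and A. Heycock, {\em Small values of the Riemann zeta-function near the critical line}, preprint, arXiv:2610.27591.

\bibitem{CC} E. Carneiro and V. Chandee, {\em Bounding $\zeta(s)$ in the critical strip}, J. Number Theory \textbf{131} (2011), 363--384.

\bibitem{Ga} P. X. Gallagher, {\em Some consequences of the Riemann hypothesis}, Acta Arith. \textbf{37} (1980), 339--343.

\bibitem{GG} D. A. Goldston and S. M. Gonek, {\em A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{39} (2007), 482--486.

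\bibitem{G} S. M. Gonek, {\em On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{Hej} D. Hejhal, {\em On the distribution of $\log|\zeta'(\frac12+it)|$}, in Number Theory, Trace Formulas and Discrete Groups, Academic Press, 1989, 343--370.

\bibitem{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, {\em Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem{MM} H. Maier and H. L. Montgomery, {\em The sum of the M\"obius function}, Bull. Lond. Math. Soc. \textbf{41} (2009), 213--226.

\bibitem{Me} X. Meng, {\em The distribution of $k$-free numbers and the derivative of the Riemann zeta-function}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 293--317.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\em Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

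\bibitem{Ng} N. Ng, {\em The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389; arXiv:math/0310381.

\bibitem{Ng2} N. Ng, {\em Prime number error terms}, preprint, arXiv:2505.11295.

\bibitem{OR} A. M. Odlyzko and H. J. J. te Riele, {\em Disproof of the Mertens conjecture}, J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem{SS} B. Saha and A. Sankaranarayanan, {\em On estimates of the Mertens function}, Int. J. Number Theory \textbf{15} (2019), no. 2.

\bibitem{S1} K. Soundararajan, {\em Partial sums of the M\"obius function}, J. Reine Angew. Math. \textbf{631} (2009), 141--152.

\bibitem{S2} K. Soundararajan, {\em Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\bibitem{T} E. C. Titchmarsh, {\em The theory of the Riemann zeta-function}, second edition, Oxford University Press, 1986.

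\end{thebibliography}
\end{document}
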